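\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\PP}{\mathbb P}
\newcommand{\di}{\mathrm d}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\title[Optimal conditions for singular McKean SDEs]{Singular McKean SDEs: arbitrary initial laws and optimal conditions on the nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

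\begin{abstract}
We study McKean SDEs with drift $F(v)b$, where $v$ is the law density of the solution and $b$ is a Schwartz distribution of regularity greater than $-\beta$, with $0<\beta<1/2$. We construct a solution for every initial law when $F$ is bounded and locally H\"older of order $\beta/(1-\beta)$, under a growth condition on its H\"older constant. The solution is unique in dimension one. It is unique in any dimension if $F$ is locally H\"older of order $1/2+\beta/(1-\beta)$. Counterexamples show that the two H\"older exponents and the growth exponent are optimal.
\end{abstract}

\maketitle

{\bf Key words and phrases.} McKean SDEs; distributional drift; nonlinear Fokker-Planck equation; $L^1$-contraction; non-uniqueness; blow-up.

{\bf 2020 MSC}. 60H10; 60H50; 35Q84; 35A02; 35B44.

\section{Introduction}

The subject of this paper is the singular McKean SDE
\begin{equation}\label{eq:MK}
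\left\{
\begin{array}{l}
X_t=X_0+\int_0^tF(v(s,X_s))b(s,X_s)\di s+W_t,\qquad X_0\sim\mu,\\[4pt]
v(t,\cdot)\text{ is the law density of }X_t,\qquad t\in(0,T].
\end{array}
\right.
\end{equation}
Here $W$ is a Brownian motion in $\R^d$, $\mu$ is a probability measure and $F:\R\to\R^{d\times n}$. The $n$ components of $b$ are Schwartz distributions in $C_T\cC^{(-\beta)+}$, with $0<\beta<1/2$. The associated Fokker-Planck equation is
\begin{equation}\label{eq:FP}
\partial_tv=\tfrac12\Delta v-\dv(\tilde F(v)b),\qquad v(0)=\mu,\qquad\text{where }\tilde F(z):=zF(z).
\end{equation}
Our aim is to remove all conditions on $\mu$, and to find how much regularity of a bounded nonlinearity $F$ is needed for existence and for uniqueness.

\vspace{5pt}

Equation \eqref{eq:MK} was introduced and solved by Issoglio and Russo \cite{IR}, using the linear theory of \cite{FIR,IRMP}. Their theorem was extended to degenerate noise in \cite{IPRT}, surveyed in \cite{BIRrev}, and used for a numerical scheme in \cite{CIP}. In the form given in these later works, which is the best that we know of, it requires that $\mu$ have a density in $\cC^{\beta+}$ and that $F$ and $\tilde F$ have bounded Lipschitz derivatives.

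More is known when the drift is a function, see for instance \cite{BR,HRZ,Wang}. For bounded drifts, \cite{HRZ} gives existence for every initial law, and uniqueness when the dependence on $v$ is Lipschitz and the initial density is sufficiently integrable. Distributional coefficients have also been treated when the law enters through a convolution, see \cite{CJM,BIRnl}. The smoothing due to the convolution is not available in \eqref{eq:MK}.

\vspace{5pt}

We prove two main results. Set
\begin{equation}\label{eq:gamma}
\gamma_0:=\frac{\beta}{1-\beta},\qquad\gamma_1:=\frac12+\frac{\beta}{1-\beta}.
\end{equation}
The first result, Theorem \ref{thm:main}, holds for \emph{every} initial law. If $F$ is bounded and
\begin{equation}\label{eq:growth}
|F(z)-F(y)|\le L(1+z)^{1/d}\Big(\frac{z-y}{1+z}\Big)^{\gamma_0},\qquad0\le y\le z,
\end{equation}
then \eqref{eq:MK} has a solution. The solution is unique if $d=1$ or if $F\in\cC^{\gamma_1}_{\rm loc}$. No bound on $v(t)$ as $t\downarrow0$ is imposed in the uniqueness class.

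The second result, Theorem \ref{thm:sharp}, says that the three exponents $\gamma_0$, $1/d$ and $\gamma_1$ are optimal for every $\beta$. If $\gamma_0$ is lowered, there may be no solution. If $1/d$ is raised, a smooth density may blow up in finite time. If $d\ge2$ and $\gamma_1$ is lowered, two solutions may start from the same smooth density. The last two examples have $n=3d$, and we do not claim that these two thresholds are optimal within the smaller class of scalar $F$.

These results settle two points concerning Lipschitz nonlinearities. We refer to the version of \cite{IR} dated 26 June 2022.
\begin{itemize}
\item It is suggested in \cite[Section 2.3]{IR} that it should be enough for $F$ to be bounded and Lipschitz, with no hypothesis on $\tilde F$. This is true if and only if $\beta\le1/(d+1)$.
\item Theorem 6.5 of that version is stated for $F$ bounded and $F,\tilde F$ merely Lipschitz. Its proof relies on the local Lipschitz continuity of $f\mapsto\tilde F(f)$ on H\"older spaces, for which the later works assume a Lipschitz derivative. Under the weaker hypothesis existence always holds, while the uniqueness statement is true if and only if $d=1$ or $\beta\le1/3$.
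\end{itemize}

For Young differential equations driven by a $(1-\beta)$-H\"older path, the thresholds for existence and uniqueness are $\gamma_0$ and $1+\gamma_0$, see Davie \cite{Davie}. The parabolic structure thus saves half a derivative in the second one. The reason is Lemma \ref{lm:dec}: the difference $w$ of two solutions solves a linear singular equation, up to an extra flux of size $|w|^\kappa$ with $\kappa>1/2$.

Several of our tools come from elsewhere. The $L^1$-contraction argument goes back to Kruzhkov \cite{Kr}, and the role of the exponent $1/2$ is familiar from \cite{YW,Artola,CC}. We combine it with a relative entropy as in \cite{MMP}. The proof of the commutator estimate follows \cite{OW}. In the counterexamples, the resonant oscillations are inspired by \cite{Davie}, and the flux through a Cantor set by Whitney's example \cite{Whitney}.

\vspace{5pt}

Section \ref{sc:setting} contains the notation, the assumptions and the linear theory. In Section \ref{sc:FP} we prove a priori bounds and contraction properties for \eqref{eq:FP}, and in Section \ref{sc:reg} we solve it by regularisation. The McKean problem is solved in Section \ref{sc:MK}. The counterexamples are in Section \ref{sc:sharp}. One of them uses a geometric construction given in Appendix \ref{app}.

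\section{Setting and preliminary results}\label{sc:setting}

\subsection{Notation}
For $\gamma\in\R$, let $\cC^\gamma=B^\gamma_{\infty,\infty}$ be the H\"older-Zygmund space, with norm $\|\cdot\|_\gamma$. It is the usual H\"older space if $\gamma>0$ is not an integer, and $\cC^1$ contains the bounded Lipschitz functions. We set $\cC^{\gamma+}=\bigcup_{\eta>\gamma}\cC^\eta$. For a compact interval $I$ we write $C_I\cC^\gamma=C(I;\cC^\gamma)$ and $C_I\cC^{\gamma+}=\bigcup_{\eta>\gamma}C_I\cC^\eta$, and we abbreviate $C_{[0,T]}$ to $C_T$. We often use that a sequence which is bounded in $\cC^\eta$ and converges uniformly also converges in $\cC^{\eta'}$ for $\eta'<\eta$.

For $0<\eta<1$ and $p\in\{1,\infty\}$ let
\[
\delta_hf:=f(\cdot+h)-f,\qquad[f]_{\eta,p}:=\sup_{h\ne0}|h|^{-\eta}\|\delta_hf\|_{L^p}.
\]
The semigroup generated by $\frac12\Delta$ is $(P_t)$. For $\varrho,\ell>0$ we set
\[
|g|_{\varrho,\ell}:=\sup_{0<s\le\ell^2}s^{\varrho/2}\|P_sg\|_{L^\infty}.
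\]
For each fixed $\ell$ this is an equivalent norm on $\cC^{-\varrho}$. Schauder's estimate reads $\|P_tg\|_{\gamma+2\theta}\le ct^{-\theta}\|g\|_\gamma$, for $\theta\ge0$ and bounded $t$. We refer to \cite{BCD,Triebel} for these facts. The constant $c$ may change at each occurrence.

\subsection{Product estimates}
Let $(\Delta_j)_{j\ge-1}$ be the Littlewood-Paley blocks, $S_j=\sum_{i<j}\Delta_i$, and let $f\prec g=\sum_jS_{j-1}f\,\Delta_jg$ be the paraproduct. For $0<\varrho<\eta$, Bony's estimates \cite[Section 2.8]{BCD} give
\begin{equation}\label{eq:bony}
\|fg\|_{-\varrho}\le c\|f\|_\eta\|g\|_{-\varrho},\qquad\|f\prec g\|_{-\varrho}\le c\|f\|_{L^\infty}\|g\|_{-\varrho}.
\end{equation}
By approximation, the product is local and satisfies $(f_1f_2)g=f_1(f_2g)$. We need a version of \eqref{eq:bony} that keeps track of a length scale.

\begin{lemma}\label{lm:prod}
Let $0<\varrho<\eta<1$, $f\in\cC^\eta$, $g\in\cC^{-\varrho}$ and $p\in\{1,\infty\}$. For $0<s\le\ell^2$,
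\begin{align}
\|P_s(fg)-fP_sg\|_{L^p}&\le cs^{(\eta-\varrho)/2}[f]_{\eta,p}|g|_{\varrho,\ell},\label{eq:comm}\\
\|P_s(fg)\|_{L^p}&\le cs^{-\varrho/2}\big(\|f\|_{L^p}+\ell^\eta[f]_{\eta,p}\big)|g|_{\varrho,\ell}.\label{eq:prod}
\end{align}
If $\ell\le1$ and $\varrho\le\varrho'<1$, then
\begin{equation}\label{eq:high}
\|g-P_{\ell^2}g\|_{-\varrho'}\le c\ell^{\varrho'-\varrho}|g|_{\varrho,\ell}.
\end{equation}
The constants do not depend on $\ell$.
\end{lemma}

\begin{proof}
Let $s_k=2^{-k}s$. By \eqref{eq:bony}, $P_{s-s_k}(fP_{s_k}g)\to P_s(fg)$ as distributions. Hence
\[
P_s(fg)-fP_sg=\sum_{k\ge1}P_{s-2s_k}\big[P_{s_k}(fP_{s_k}g)-fP_{2s_k}g\big].
\]
The bracket is the integral of $\delta_hf\cdot(P_{s_k}g)(\cdot+h)$ in $h$ against the heat kernel at time $s_k$. Its $L^p$-norm is at most $cs_k^{(\eta-\varrho)/2}[f]_{\eta,p}|g|_{\varrho,\ell}$. Summing gives \eqref{eq:comm}, and \eqref{eq:prod} follows.

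For $s\le\ell^2$, the function $P_s(g-P_{\ell^2}g)$ is bounded by $2s^{-\varrho/2}|g|_{\varrho,\ell}$. For $s>\ell^2$ we write it as $-\frac12\int_s^{s+\ell^2}\Delta P_{r-\ell^2/2}P_{\ell^2/2}g\,\di r$, which is bounded by $c\ell^{2-\varrho}s^{-1}|g|_{\varrho,\ell}$. Multiplying by $s^{\varrho'/2}$ gives \eqref{eq:high}.
\end{proof}

\subsection{Assumptions}
The first assumption is that of \cite{IR}. It is in force until the end of Section \ref{sc:MK}.

\begin{assumption}\label{as:b}
We have $0<\beta<1/2$ and $b\in C_T\cC^{(-\beta)+}$.
\end{assumption}

We set $\alpha:=1-\beta$ and fix $\sigma\in(\beta/2,\beta)$ such that $b\in C_T\cC^{-\sigma}$. Note that $\alpha\gamma_0=\beta$ and $\alpha+\sigma<1$. The gap between $\sigma$ and $\beta$ is what allows the limiting exponents in the next two assumptions.

\begin{assumption}\label{as:F}
There is $L$ such that $|F|\le L$ and \eqref{eq:growth} holds.
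\end{assumption}

\begin{assumption}\label{as:U}
Either $d=1$, or $F\in\cC^{\gamma_1}_{\rm loc}(\R)$.
\end{assumption}

\begin{remark}\label{rm:lip}
Let $F$ be bounded and Lipschitz. Then Assumption \ref{as:U} holds if $d=1$ or $\beta\le1/3$, the latter meaning $\gamma_1\le1$. Assumption \ref{as:F} holds if $\beta\le1/(d+1)$, which means $\gamma_0\le1/d$. It holds for every $\beta$ if $\tilde F$ is also Lipschitz, since in that case $(1+z)|F(z)-F(y)|\le c(z-y)$.
\end{remark}

\subsection{The linear problem}
We use the martingale problem with distributional drift of \cite{IRMP} only through the following result, recalled in \cite[Section 2.4 and Proposition 6.3]{IR}.

\begin{proposition}[Issoglio-Russo]\label{pr:MP}
Let $0\le s<T$, $B\in C_{[s,T]}\cC^{(-\beta)+}$, and let $\nu$ be a probability measure. The martingale problem on $[s,T]$ with drift $B$ and initial law $\nu$ has a solution, unique in law. Its law $\PP^B_{s,\nu}$ on $C([s,T];\R^d)$ is the weak limit of the laws of the solutions of
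\begin{equation}\label{eq:Xk}
\di X^k_t=(P_{1/k}B)(t,X^k_t)\di t+\di W_t,\qquad X^k_s\sim\nu.
\end{equation}
\end{proposition}

\begin{lemma}\label{lm:lin}
Let $I=[s,T]$ and $s<s'<T$.
\begin{itemize}
\item[(i)] Let $0<\varrho<\eta<1-\varrho$, $B,R\in C_I\cC^{-\varrho}$ and $u_s\in\cC^{\eta+}$. The equation
\[
\partial_tu=\tfrac12\Delta u-\dv(uB+R),\qquad u(s)=u_s,
\]
has a unique distributional solution $u\in C_I\cC^\eta$, which depends continuously on $(B,R)$. Moreover $u\in C_{[s',T]}\cC^{\eta'}$ for all $\eta'<1-\varrho$.
\item[(ii)] Let $B\in C_I\cC^{-\sigma}$, $R=0$, and let $u_s\in\cC^{\beta+}$ be a probability density. Then $u(t)$ is the marginal density of $\PP^B_{s,u_s}$ at time $t$, and the restriction of this law to $[s',T]$ is $\PP^B_{s',u(s')}$. Moreover $\sup_{t\in[s',T]}[u(t)]_{\alpha,1}<\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
{\em Item (i).} By uniqueness for the heat equation, the equation is equivalent to
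\begin{equation}\label{eq:mild}
u(t)=P_{t-s}u_s-\int_s^t\dv P_{t-r}(uB+R)(r)\,\di r.
\end{equation}
By \eqref{eq:bony} and Schauder's estimate,
\[
\|\dv P_{t-r}(uB)\|_{\eta'}\le c(t-r)^{-(1+\varrho+\eta')/2}\|u\|_\eta\|B\|_{-\varrho},
\]
and the singularity is integrable for $\eta'<1-\varrho$. With $\eta'=\eta$, the right-hand side of \eqref{eq:mild} is a contraction for a norm with an exponential weight in time, locally uniformly in $B$. This gives existence, uniqueness and continuity. The other values of $\eta'$ give the regularity.

{\em Item (ii).} The density $u^k$ of the process \eqref{eq:Xk} solves the equation with drift $P_{1/k}B$. These drifts are bounded in $C_I\cC^{-\sigma}$ and converge to $B$ in $C_I\cC^{-\beta}$. By item (i), $u^k\to u$ uniformly. Proposition \ref{pr:MP} then identifies $u(t)$ as the marginal density, and Scheff\'e's lemma gives $u^k(s')\to u(s')$ in $L^1$. So the law of $X^k$ on $[s',T]$ is asymptotically close, in total variation, to the law of the same SDE started from $u(s')$. This identifies the restriction.

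Let $N(t)=1+[u^k(t)]_{\alpha,1}$. Since $P_{1/k}B$ is bounded, \eqref{eq:mild} shows that $(t-s)^{\alpha/2}N(t)$ is bounded. By \eqref{eq:prod} with $p=1$,
\[
N(t)\le c(t-s)^{-\alpha/2}+c\int_s^t(t-r)^{-(1+\sigma+\alpha)/2}N(r)\,\di r,
\]
with $c$ independent of $k$. The singular Gronwall inequality \cite[Lemma 7.1.1]{Henry} gives $N(t)\le c(t-s)^{-\alpha/2}$. We conclude by Fatou's lemma.
\end{proof}

\section{The singular Fokker-Planck PDE}\label{sc:FP}

In this section we prove bounds that hold for all solutions of \eqref{eq:FP}, and then compare two solutions.

\begin{definition}\label{def:FP}
A family $(v(t))_{t\in(0,T]}$ of probability densities is \emph{admissible} if $v$ and $F(v)$ belong to $C_{[s,T]}\cC^{\beta+}$ for every $s\in(0,T)$. It is a \emph{solution} of \eqref{eq:FP} if, in addition, the equation holds in the sense of distributions on $(0,T)\times\R^d$ and $v(t)\to\mu$ weakly as $t\downarrow0$.
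\end{definition}

For a solution $v$, the drift $B:=F(v)b$ lies in $C_{[s,T]}\cC^{-\sigma}$, and $\tilde F(v)b=vB$. Lemma \ref{lm:lin} and Scheff\'e's lemma give, for every $s>0$,
\begin{equation}\label{eq:reg}
v\in C_{[s,T]}\cC^\alpha\cap C([s,T];L^1),\qquad\sup_{t\in[s,T]}[v(t)]_{\alpha,1}<\infty.
\end{equation}
We split the drift as
\begin{equation}\label{eq:AE}
B=A+E,\qquad A:=F(v)\prec b,\qquad E:=\sum_{j\ge-1}\big(F(v)-S_{j-1}F(v)\big)\Delta_jb.
\end{equation}
On $[s,T]\times\R^d$ the series converges uniformly, so $E$ is a bounded continuous function there. If $F$ is bounded, then $A$ is bounded in $\cC^{-\sigma}$ on the whole of $(0,T]$, by \eqref{eq:bony}.

\begin{proposition}\label{pr:apriori}
Let Assumption \ref{as:F} hold. There are $\tau\in(0,1]$ and $\eps,C>0$, depending only on $d,n,\beta,\sigma,L$ and an upper bound for $\|b\|_{C_T\cC^{-\sigma}}$, such that every solution of \eqref{eq:FP} satisfies
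\begin{align}
\|v(t)\|_\alpha&\le C(t\wedge\tau)^{-(d+\alpha)/2},&&0<t\le T,\label{eq:ap1}\\
\|v(t)E(t)\|_{L^1}&\le Ct^{-1/2},&&0<t\le\tau\wedge T,\label{eq:ap2}\\
\|v(t)-P_t\mu\|_{L^1}&\le Ct^\eps,&&0<t\le\tau\wedge T.\label{eq:ap3}
\end{align}
\end{proposition}

\begin{proof}
Since $1+1/\gamma_0=1/\beta$, we can fix $\lambda\in(\alpha,1)$ such that
\[
\theta:=\sigma\Big(1+\frac1{\lambda\gamma_0}\Big)\in\Big(\frac\sigma\beta,1\Big).
\]
Set $\eps:=\frac12\min\{\beta-\sigma,1-\theta\}$ and
\[
m_1(t):=1,\qquad m_\infty(t):=2t^{-d/2},\qquad\omega_t(\ell):=\ell^\alpha+(\ell/\sqrt t)^\lambda.
\]
In Steps 1 and 2 we suppose that \eqref{eq:reg} holds with $s=0$. Let $\tau\le1$, to be chosen below. Let $\tau'>0$ be the largest time not exceeding $\tau\wedge T$ such that $\|v(t)\|_{L^\infty}\le m_\infty(t)$ on $(0,\tau']$. For $p\in\{1,\infty\}$, let $N_p$ be the smallest number in $[1,\infty)$ such that
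\[
\|\delta_hv(t)\|_{L^p}\le N_pm_p(t)\omega_t(|h|),\qquad h\in\R^d,\quad0<t\le\tau'.
\]
It exists by \eqref{eq:reg}.

{\em Step 1: the flux.} Fix $t\le\tau'$, which we omit from the notation. Considering $|h|\le\sqrt t$ and $|h|>\sqrt t$ separately, we find $[v]_{\alpha,p}\le2N_pm_pt^{-\alpha/2}$. Thus \eqref{eq:prod} with $\ell=\sqrt t$ gives
\begin{equation}\label{eq:vA}
\|P_s(vA)\|_{L^p}\le cN_pm_ps^{-\sigma/2},\qquad s\le t.
\end{equation}
By \eqref{eq:growth} and $v\le m_\infty$, we have the pointwise bound
\[
v\,|\delta_hF(v)|\le c\min\big\{v,\ t^{-1/2}v^{1-\gamma_0}|\delta_hv|^{\gamma_0}\big\}.
\]
H\"older's inequality yields $\|v\,\delta_hF(v)\|_{L^p}\le cN_pm_p\min\{1,t^{-1/2}\omega_t(|h|)^{\gamma_0}\}$. For $j\ge1$, the operator $S_{j-1}$ is the convolution with $2^{jd}K(2^j\cdot)$, where $K$ is a fixed Schwartz function of integral one. Also $\omega_t(2^{-j}|h|)\le(1+|h|)\omega_t(2^{-j})$. Therefore
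\[
\|vE\|_{L^p}\le cN_pm_p\Big(1+\sum_{j\ge1}2^{j\sigma}\min\big\{1,\ t^{-1/2}2^{-j\beta}+t^{-(1+\lambda\gamma_0)/2}2^{-j\lambda\gamma_0}\big\}\Big).
\]
For $x\ge1$ and $a>\sigma$ one has $\sum_{j\ge1}2^{j\sigma}\min\{1,x2^{-ja}\}\le cx^{\sigma/a}$. Using this with $a=\beta$ and $a=\lambda\gamma_0$, we get
\begin{equation}\label{eq:vE}
\|vE\|_{L^p}\le cN_pm_pt^{-\theta/2}.
\end{equation}

{\em Step 2: closing the estimate.} By \eqref{eq:mild},
\[
D(t):=v(t)-P_{t/2}v(t/2)=-\int_0^{t/2}\dv P_s(vA+vE)(t-s)\,\di s.
\]
Write $P_s=P_{s/2}P_{s/2}$, put the derivatives on the first factor, and use \eqref{eq:vA} and \eqref{eq:vE}. This gives $\|D(t)\|_{L^p}\le cN_pm_p(t)t^\eps$ and
\begin{align*}
\|\delta_hD(t)\|_{L^p}&\le cN_pm_p(t)\int_0^{t/2}\min\Big\{1,\frac{|h|}{\sqrt s}\Big\}\big(s^{-\sigma/2}+t^{-\theta/2}\big)\frac{\di s}{\sqrt s}\\
&\le cN_pm_p(t)\Big(|h|^\alpha t^{(\beta-\sigma)/2}+(|h|/\sqrt t)^\lambda t^{(1-\theta)/2}\Big).
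\end{align*}
Since $v(t/2)$ is a probability density, $\|\delta_hP_{t/2}v(t/2)\|_{L^p}\le cm_p(t)\omega_t(|h|)$. Altogether $N_p\le c+c\tau^\eps N_p$, so $N_p\le c$ if $\tau$ is small. Then
\[
t^{d/2}\|v(t)\|_{L^\infty}\le\pi^{-d/2}+c\tau^\eps<2,\qquad t\le\tau',
\]
after a further reduction of $\tau$. By continuity, $\tau'=\tau\wedge T$.

{\em Step 3: conclusion.} For a general solution we apply Steps 1 and 2 to $v(s+\cdot)$, with $s>0$. If $t>\tau$, the choice $s=t-\tau$ gives \eqref{eq:ap1}. If $t\le\tau$, we let $s\downarrow0$ and obtain \eqref{eq:ap1}, \eqref{eq:ap2} and $\|D(t)\|_{L^1}\le ct^\eps$. With $t_k=2^{-k}t$ it follows that
\[
\|v(t)-P_{t-t_k}v(t_k)\|_{L^1}\le\sum_{l<k}\|D(t_l)\|_{L^1}\le ct^\eps.
\]
Since $P_{t-t_k}v(t_k)\to P_t\mu$ pointwise, Fatou's lemma gives \eqref{eq:ap3}.
\end{proof}

We turn to the difference of two solutions. The divided difference of $\tilde F$ may be too rough to be multiplied by $b$, and may even be unbounded. The next lemma is a substitute for linearisation.

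\begin{lemma}\label{lm:dec}
Let $F\in\cC^{\gamma_1}_{\rm loc}$, $I=[s,T]$, $v^1,v^2\in C_I\cC^\alpha$ and $w=v^1-v^2$. Set
\[
\varrho:=\max\{\beta,\alpha/2\}<\tfrac12,\qquad\kappa:=\gamma_1-\sigma/\alpha\in(\tfrac12,1).
\]
There are $H\in C_I\cC^{-\varrho}$ and $R\in C(I;C_b(\R^d))$ such that $|R|\le c|w|^\kappa$ and
\begin{align}
\tilde F(v^1)b-\tilde F(v^2)b&=wH+R,\label{eq:dec1}\\
\tilde F(v^1\vee v^2)b-\tilde F(v^1\wedge v^2)b&=|w|H+\sgn(w)R.\label{eq:dec2}
\end{align}
\end{lemma}

\begin{proof}
Let $\Phi\in\cC^{\gamma_1}(\R)$ agree with $\tilde F$ on the ranges of $v^1$ and $v^2$. For $m\ge0$ put $\Phi_m=\Delta_{m-1}\Phi$, so that $\|\Phi_m^{(k)}\|_{L^\infty}\le c2^{m(k-\gamma_1)}$ for $k=0,1,2$. Set
\[
\ell_m:=2^{-m/\alpha},\qquad a_m:=\int_0^1\Phi_m'(v^2+rw)\,\di r.
\]
Then $wa_m=\Phi_m(v^1)-\Phi_m(v^2)$ and, uniformly in time,
\[
\|a_m\|_{L^\infty}+\ell_m^\alpha[a_m]_{\alpha,\infty}\le c2^{m(1-\gamma_1)},\qquad
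\|wa_m\|_{L^\infty}+\ell_m^\alpha[wa_m]_{\alpha,\infty}\le c2^{-m\gamma_1}.
\]
By \eqref{eq:prod},
\begin{equation}\label{eq:amb}
|a_mb|_{\sigma,\ell_m}\le c2^{m(1-\gamma_1)},\qquad|wa_mb|_{\sigma,\ell_m}\le c2^{-m\gamma_1}.
\end{equation}
We now cut $a_mb$ at the scale $\ell_m$:
\[
H_m:=a_mb-P_{\ell_m^2}(a_mb),\qquad R_m:=w\,P_{\ell_m^2}(a_mb).
\]
Since $\alpha(1-\gamma_1)=\alpha/2-\beta$, \eqref{eq:high} gives $\|H_m\|_{-\varrho}\le c\ell_m^{\varrho-\alpha/2+\beta-\sigma}\le c\ell_m^{\beta-\sigma}$. So $H:=\sum_mH_m$ converges in $C_I\cC^{-\varrho}$.

We bound $R_m$ in two ways. The first estimate in \eqref{eq:amb} gives $|R_m|\le c|w|2^{m(1-\kappa)}$. On the other hand, by \eqref{eq:comm} with $f=w$ and $g=a_mb$,
\[
|R_m|\le|P_{\ell_m^2}(wa_mb)|+c\ell_m^{\alpha-\sigma}|a_mb|_{\sigma,\ell_m}\le c2^{-m\kappa}.
\]
Hence $R:=\sum_mR_m$ converges uniformly. Using the first bound when $2^m|w|\le1$ and the second one otherwise, we get $|R|\le c|w|^\kappa$.

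The identities \eqref{eq:dec1} and \eqref{eq:dec2} hold with $(\Phi_m,H_m,R_m)$ in place of $(\tilde F,H,R)$, because $\Phi_m(v^1\vee v^2)-\Phi_m(v^1\wedge v^2)=|w|a_m$. We may sum them over $m$. Indeed $\sum_m\Phi_m=\Phi$ in $\cC^{\gamma_0}$, so $\sum_m\Phi_m(f)=\Phi(f)$ in $\cC^\beta$ for $f\in\cC^\alpha$.
\end{proof}

\begin{proposition}\label{pr:L1}
Let $F\in\cC^{\gamma_1}_{\rm loc}$. If $v^1,v^2$ are solutions of \eqref{eq:FP}, possibly with different initial laws, then $t\mapsto\|v^1(t)-v^2(t)\|_{L^1}$ is nonincreasing on $(0,T]$.
\end{proposition}

\begin{proof}
This function is continuous by \eqref{eq:reg}. It is therefore enough to show that it is nonincreasing on some interval $[s,s']$ to the right of each $s\in(0,T)$. With the notation of Lemma \ref{lm:dec}, $w$ solves $\partial_tw=\frac12\Delta w-\dv(wH+R)$. Using Lemma \ref{lm:lin}, let $u$ solve
\[
\partial_tu=\tfrac12\Delta u-\dv(uH),\qquad u(s)=1,
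\]
and choose $s'>s$ such that $1/2\le u\le2$ on $[s,s']$.

Let $w^k,u^k$ solve the same two equations, with the same data at time $s$ and with coefficients $H^k=P_{1/k}H$ and $R^k=P_{1/k}R$. They are classical solutions for $t>s$. The coefficients converge in $C_{[s,T]}\cC^{-\varrho'}$ for $\varrho<\varrho'<1/2$, so $w^k\to w$ and $u^k\to u$ in $C_{[s,T]}\cC^{1/2}$. In particular $u^k\ge1/4$ on $[s,s']$ for large $k$.

For $\epsilon>0$ let $\psi(q)=\sqrt{q^2+\epsilon^2}$, $q^k=w^k/u^k$ and $\Psi^k=u^k\psi(q^k)$. Since $\Psi^k$ is homogeneous of degree one in $(w^k,u^k)$, the chain rule gives
\begin{align*}
\partial_t\Psi^k-\tfrac12\Delta\Psi^k+\dv\big(\Psi^kH^k+\psi'(q^k)R^k\big)
&=\psi''(q^k)\big(\nabla q^k\cdot R^k-\tfrac12u^k|\nabla q^k|^2\big)\\
&\le\psi''(q^k)\frac{|R^k|^2}{2u^k}.
\end{align*}
We let $k\to\infty$ and then $\epsilon\to0$, in the sense of distributions. In both limits the functions $\Psi$ converge uniformly and stay bounded in $\cC^{1/2}$, so their products with the drifts converge by \eqref{eq:bony}. The terms containing $R$ converge by dominated convergence. After the first limit, the right-hand side is at most
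\[
c\sup_q\psi''(q)|q|^{2\kappa}\le c\epsilon^{2\kappa-1},
\]
which tends to zero because $\kappa>1/2$. By \eqref{eq:dec2} we obtain, on $(s,s')\times\R^d$,
\begin{equation}\label{eq:kato}
\partial_t|w|\le\tfrac12\Delta|w|-\dv G,\qquad G:=\tilde F(v^1\vee v^2)b-\tilde F(v^1\wedge v^2)b.
\end{equation}

It remains to exclude a flux from infinity. Apply \eqref{eq:prod} with $p=1$, $g=F(f)b$, and $f$ equal to $v^1\vee v^2$ or $v^1\wedge v^2$. By \eqref{eq:reg}, $\|P_rG(t)\|_{L^1}\le cr^{-\sigma/2}$ for $r\le1$. For a test function $\varphi$, the identity $\varphi=P_1\varphi-\frac12\int_0^1P_r\Delta\varphi\,\di r$ then gives
\[
|\langle G(t),\varphi\rangle|\le c\big(\|\varphi\|_{L^\infty}+\|\Delta\varphi\|_{L^\infty}\big).
\]
Test \eqref{eq:kato} against $\chi(\cdot/N)$, where $0\le\chi\in C_c^\infty$ and $\chi(0)=1$. The right-hand side contributes $O(1/N)$, and the claim follows as $N\to\infty$.
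\end{proof}

In dimension one we can use the classical passage to distribution functions, and less regularity is needed.

\begin{proposition}\label{pr:1d}
Let $d=1$ and let Assumption \ref{as:F} hold. If $v^1,v^2$ are solutions of \eqref{eq:FP} and $w=v^1-v^2$, then $t\mapsto\sup_x|\int_{-\infty}^xw(t,y)\di y|$ is nonincreasing on $(0,T]$.
\end{proposition}

\begin{proof}
We work on $[s,T]$ with $s>0$. Let $f=\tilde F(v^1)-\tilde F(v^2)$, so that $\|f\|_\beta\le c$ and $|f|\le c|w|^{\gamma_0}$. For $\ell\le1$ let $V_\ell(t,x)=\int_{-\infty}^xP_{\ell^2}w(t,y)\di y$. By \eqref{eq:reg} and \eqref{eq:prod}, the functions $P_{\ell^2}w$ and $P_{\ell^2}(fb)$ are bounded in $L^1$ together with their space derivatives. So we can integrate the equation and get
\[
\partial_tV_\ell=\tfrac12\partial_x^2V_\ell-P_{\ell^2}(fb).
\]
Moreover $V_\ell\to0$ as $|x|\to\infty$ uniformly in time, since $w\in C([s,T];L^1)$ has integral zero.

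At a point where $\partial_xV_\ell=0$ we have $|w|=|w-P_{\ell^2}w|\le c\ell^\alpha$, hence $|f|\le c\ell^\beta$. By \eqref{eq:comm}, $|P_{\ell^2}(fb)|\le c_1\ell^{\beta-\sigma}$ at such a point. Consequently $\pm V_\ell-2c_1\ell^{\beta-\sigma}(t-s)$ cannot have a positive maximum at a time $t>s$. Thus $\|V_\ell(t)\|_{L^\infty}\le\|V_\ell(s)\|_{L^\infty}+2c_1T\ell^{\beta-\sigma}$, and we let $\ell\to0$.
\end{proof}

\section{The regularised PDE and the passage to the limit}\label{sc:reg}

Let Assumption \ref{as:F} hold. For $k\ge1$ we set
\[
F^k(z):=k\int_0^{1/k}F\big((z_+\wedge k)+r\big)\di r,\qquad b^k:=P_{1/k}b,\qquad\mu^k:=P_{1/k}\mu.
\]
The function $F^k$ is Lipschitz, and constant on each side of $[0,k]$, so $\tilde F^k(z)=zF^k(z)$ is Lipschitz. The right-hand side of \eqref{eq:growth} increases with $z$, so $F^k$ satisfies Assumption \ref{as:F} with constant $2L$. Finally $F^k\to F$ locally uniformly on $[0,\infty)$.

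\begin{lemma}\label{lm:vk}
Equation \eqref{eq:FP} with data $(F^k,b^k,\mu^k)$ has a solution $v^k\in C_T\cC^\alpha$.
\end{lemma}

\begin{proof}
The function $b^k$ is bounded and $\|\dv P_tg\|_{L^\infty}\le ct^{-1/2}\|g\|_{L^\infty}$. So the equation
\begin{equation}\label{eq:vk}
v^k(t)=P_t\mu^k-\int_0^t\dv P_{t-r}\big(\tilde F^k(v^k)b^k\big)(r)\,\di r
\end{equation}
is solved by contraction in $C([0,T];C_b(\R^d))$. Schauder's estimate gives $v^k\in C_T\cC^\alpha$. By Lemma \ref{lm:lin} with $B=F^k(v^k)b^k$, each $v^k(t)$ is a probability density.
\end{proof}

\begin{theorem}\label{thm:FP}
Let Assumptions \ref{as:b} and \ref{as:F} hold. Then \eqref{eq:FP} has a solution for every probability measure $\mu$. It is unique under Assumption \ref{as:U}. If $F\in\cC^{\gamma_1}_{\rm loc}$, the solutions with initial laws $\mu^1,\mu^2$ satisfy
\begin{equation}\label{eq:TV}
\|v^1(t)-v^2(t)\|_{L^1}\le|\mu^1-\mu^2|(\R^d),\qquad0<t\le T.
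\end{equation}
\end{theorem}

\begin{proof}
{\em Existence.} Proposition \ref{pr:apriori} applies to $v^k$ with constants independent of $k$. On each interval $[s,T]$ with $s>0$, the functions $v^k$ are therefore bounded in $\cC^\alpha$, and $F^k(v^k)$ and $\tilde F^k(v^k)$ are bounded in $\cC^\beta$. By the equation, $\partial_tv^k$ is bounded in $\cC^{\alpha-2}$. By interpolation the $v^k$ are equicontinuous in time with values in $\cC^\eta$, for every $\eta<\alpha$.

By the Arzel\`a-Ascoli theorem, a subsequence converges locally uniformly on $(0,T]\times\R^d$ to some $v\ge0$. We have $v\in C_{[s,T]}\cC^\eta$ for $\eta<\alpha$, and $F(v)\in C_{[s,T]}\cC^\eta$ for $\eta<\beta$. Take $\sigma<\beta'<\beta''<\beta$ and $\varphi\in C_c^\infty$. Then $b^k\to b$ in $C_T\cC^{-\beta'}$ and $\varphi\tilde F^k(v^k)\to\varphi\tilde F(v)$ in $C_{[s,T]}\cC^{\beta''}$. By \eqref{eq:bony}, $v$ satisfies the equation in the sense of distributions.

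Lemma \ref{lm:lin}(i), with $B=F(v)b$, now shows that $v\in C_{[s,T]}\cC^{\alpha+}$. Hence $F(v)\in C_{[s,T]}\cC^{\beta+}$. By Fatou's lemma $v(t)$ is integrable and satisfies \eqref{eq:ap3}, so $v(t)\to\mu$ weakly and $\int v(t)\to1$ as $t\downarrow0$. The mass is constant by Lemma \ref{lm:lin}(ii) and linearity. It is therefore equal to one.

{\em Uniqueness.} By \eqref{eq:ap3}, any two solutions satisfy $\|v^1(s)-v^2(s)\|_{L^1}\le|\mu^1-\mu^2|(\R^d)+2Cs^\eps$ for small $s$. We apply Proposition \ref{pr:L1}, or Proposition \ref{pr:1d} if $d=1$, and let $s\downarrow0$. This gives uniqueness and \eqref{eq:TV}.
\end{proof}

\section{Well-posedness of the McKean problem}\label{sc:MK}

Since $\mu$ need not have a density, we impose the martingale problem away from time zero.

\begin{definition}\label{def:MK}
A \emph{solution} of \eqref{eq:MK} is a triple $(X,\PP,v)$ with the following properties. The process $X$ is continuous on $[0,T]$ and $X_0\sim\mu$. The family $v$ is admissible, and $v(t)$ is the density of $X_t$ for $t>0$. For every $s\in(0,T)$, the law of $(X_t)_{t\in[s,T]}$ is $\PP^B_{s,v(s)}$, where $B=F(v)b$.

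\emph{Uniqueness} means that all solutions have the same law on $C([0,T];\R^d)$.
\end{definition}

\begin{proposition}\label{pr:equiv}
\begin{itemize}
\item[(i)] If $(X,\PP,v)$ solves \eqref{eq:MK}, then $v$ solves \eqref{eq:FP} and determines the law of $X$.
\item[(ii)] Under Assumption \ref{as:F}, every solution $v$ of \eqref{eq:FP} arises in this way. If $v$ and $F(v)$ belong to $C_T\cC^{\beta+}$, the law of $X$ is $\PP^B_{0,\mu}$.
\end{itemize}
\end{proposition}

\begin{proof}
{\em Item (i).} This follows from Lemma \ref{lm:lin}(ii) and the continuity of $X$ at zero.

{\em Item (ii).} By Lemma \ref{lm:lin}, the laws $\PP^B_{s,v(s)}$ are consistent and have marginals $v$. If $v,F(v)\in C_T\cC^{\beta+}$, this includes $s=0$, which proves the last assertion. In general, Kolmogorov's theorem gives a continuous process $(X_t)_{t\in(0,T]}$ with these laws. We claim that, for small $s$,
\begin{equation}\label{eq:osc}
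\mathbb E\sup_{t\in[s,2s]}|X_t-X_s|\le c\sqrt s.
\end{equation}
Summing over $s=2^{-l}$ then shows that $X_0:=\lim_{t\downarrow0}X_t$ exists almost surely. Its law is $\mu$, and the proof will be complete.

To prove \eqref{eq:osc}, we apply Zvonkin's transformation \cite{Zv} to the part $A$ of the drift in \eqref{eq:AE}. Let $X^k$ solve \eqref{eq:Xk} with $\nu=v(s)$, and put $A^k=P_{1/k}A$ and $E^k=P_{1/k}E$. Let $\zeta$ be the classical solution on $[s,2s]$ of
\[
\partial_t\zeta+\tfrac12\Delta\zeta+A^k\cdot\nabla\zeta=-A^k,\qquad\zeta(2s)=0.
\]
The drifts $A^k$ are bounded in $\cC^{-\sigma}$ independently of $k$ and $s$. The mild formulation and \eqref{eq:bony} give $\sup_t\|\zeta\|_{3/2}\le cs^{1/4-\sigma/2}(1+\sup_t\|\zeta\|_{3/2})$. For small $s$ we deduce $\|\zeta\|_{3/2}\le1$, and then $\|\zeta\|_{L^\infty}\le cs^{1-\sigma/2}$. It\^o's formula gives
\[
\di\big(X^k_t+\zeta(t,X^k_t)\big)=(\Id+\nabla\zeta)(t,X^k_t)\big(\di W_t+E^k(t,X^k_t)\di t\big).
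\]
By Doob's inequality,
\[
\mathbb E\sup_{t\in[s,2s]}|X^k_t-X^k_s|\le c\sqrt s+c\int_s^{2s}\mathbb E|E^k(t,X^k_t)|\,\di t.
\]
The density of $X^k_t$ tends to $v(t)$ in $L^1$, and $E^k\to E$ pointwise and boundedly on $[s,2s]\times\R^d$. So the last integral tends to $\int_s^{2s}\|vE\|_{L^1}\di t$, which is at most $c\sqrt s$ by \eqref{eq:ap2}. Lower semicontinuity under weak convergence gives \eqref{eq:osc}.
\end{proof}

We arrive at the first main result.

\begin{theorem}\label{thm:main}
Let Assumptions \ref{as:b} and \ref{as:F} hold, and let $\mu$ be any probability measure on $\R^d$.
\begin{itemize}
\item[(i)] The McKean problem \eqref{eq:MK} has a solution. The density of every solution satisfies \eqref{eq:ap1} and \eqref{eq:ap3}.
\item[(ii)] If $d=1$ or $F\in\cC^{\gamma_1}_{\rm loc}$, the solution is unique. In the second case the contraction estimate \eqref{eq:TV} holds.
\end{itemize}
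\end{theorem}

\begin{proof}
Combine Theorem \ref{thm:FP} with Propositions \ref{pr:apriori} and \ref{pr:equiv}.
\end{proof}

\begin{remark}
Suppose, as in \cite{IR}, that $F$ is bounded, that $F$ and $\tilde F$ are Lipschitz, and that $\mu$ has a density in $\cC^\eta$ with $\beta<\eta<\alpha$. By Lemma \ref{lm:lin}(ii), solutions in the sense of \cite[Definition 6.2]{IR} are solutions in our sense. Conversely, the $\tilde F^k$ are uniformly Lipschitz, so Gronwall's inequality applied to \eqref{eq:vk} bounds $v^k$ in $C_T\cC^\eta$. The solution constructed above then has $v,F(v)\in C_T\cC^{\beta+}$, and by Proposition \ref{pr:equiv}(ii) it is a solution in the sense of \cite{IR}.
\end{remark}

\section{Optimality of the assumptions}\label{sc:sharp}

Our second main result shows that none of the three exponents in Theorem \ref{thm:main} can be improved.

\begin{theorem}\label{thm:sharp}
Let $0<\beta<1/2$ and $T>0$. Each of the following occurs for some $b\in C_T\cC^{(-\beta)+}$.
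\begin{itemize}
\item[(i)] Let $d\ge1$ and $0<\gamma<\gamma_0$. There is $F$ satisfying Assumption \ref{as:F} with $\gamma$ in place of $\gamma_0$, such that \eqref{eq:MK} has no solution for any $\mu$.
\item[(ii)] Let $d\ge1$ and $\nu>1/d$. There are a smooth $F$ satisfying Assumption \ref{as:F} with $\nu$ in place of $1/d$, and an initial density in the Schwartz class, such that the density blows up at time $T$ and \eqref{eq:MK} has no solution on $[0,T]$. If $\beta>1/(d+1)$, this happens for an $F$ that is bounded with all its derivatives.
\item[(iii)] Let $d\ge2$ and $\gamma<\gamma_1$. There are $F\in\cC^\gamma$ satisfying Assumption \ref{as:F}, and an initial density in the Schwartz class, such that \eqref{eq:MK} has two solutions with different densities. Both satisfy $v,F(v)\in C_T\cC^{\beta+}$. If $\beta>1/3$, then $F$ and $\tilde F$ can be taken continuously differentiable with bounded derivatives.
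\end{itemize}
\end{theorem}

Together with Theorem \ref{thm:main} and Remark \ref{rm:lip}, this proves the two statements on Lipschitz nonlinearities made in the introduction.

\subsection{Non-existence}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(i)]
Let $f_0(r)=c_0+\sum_{k\ge0}\Lambda^{-k\gamma}\cos(\Lambda^kr)$, with $c_0$ such that $f_0\ge1$. This function is bounded and $\gamma$-H\"older. On an interval of length $2\pi\Lambda^{-k}$, the $k$-th term oscillates by $2\Lambda^{-k\gamma}$. The other terms together oscillate by at most $c(\Lambda^{\gamma-1}+\Lambda^{-\gamma})\Lambda^{-k\gamma}$. So for $\Lambda$ large, the oscillation of $f_0$ on any interval of length $\ell\le1$ is at least $c\ell^\gamma$.

Let $f(z)=f_0(\log(1+|z|))$ and $F=f\,\Id$. Then $|F(z)-F(y)|\le c((z-y)/(1+z))^\gamma$ for $0\le y\le z$. Choose $\sigma\in(0,\beta)$ and $\eta\in(1-\sigma,1)$ with $\gamma\eta\le\sigma$, which is possible since $\gamma<\gamma_0$. Set
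\[
b=(b^1,0,\dots,0),\qquad b^1=\sum_{j\ge1}4^{j\sigma}\cos(4^jx_1)\in\cC^{-\sigma}.
\]

Suppose that $v$ solves \eqref{eq:FP}. On $[T/2,T]$, $v$ is bounded and $f(v)$ is bounded in $\cC^\beta$. The image of a ball under $v(t)$ is an interval, so the lower bound on the oscillation shows that $v$ is bounded in $\cC^\eta$.

We use the test function $\phi=\varphi\sin(\lambda x_1)$, where $\lambda=4^k$ and $0\le\varphi\in C_c^\infty((T/2,T)\times\R^d)$. A compactly supported $g\in\cC^a$, with $0<a<1$, satisfies $|\int ge^{i\xi x_1}|\le c|\xi|^{-a}$. With $a=\eta$ this gives $\iint v(\partial_t+\frac12\Delta)\phi=O(\lambda^{2-\eta})$. With $a=\beta$ it gives
\[
\langle b^1,g\cos(\lambda x_1)\rangle=\tfrac12\lambda^\sigma\int g+O(1),\qquad\langle b^1,g\sin(\lambda x_1)\rangle=O(1).
\]
The equation therefore implies
\[
\tfrac12\lambda^{1+\sigma}\iint vf(v)\varphi=O(\lambda^{2-\eta}).
\]
Since $2-\eta<1+\sigma$ and $f\ge1$, we get $v=0$ on $(T/2,T)\times\R^d$, a contradiction. We conclude by Proposition \ref{pr:equiv}(i).
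\end{proof}

\subsection{Blow-up}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(ii)]
Let $\theta=\nu/\gamma_0$ and, for $z\ge0$,
\[
F(z)=\big(\Id,\ \cos((1+z)^\theta)\Id,\ \sin((1+z)^\theta)\Id\big),
\]
extended smoothly to $\R$. Since $|F(z)-F(y)|\le c\min\{1,(1+z)^{\theta-1}(z-y)\}$, the required condition holds. If $\beta>1/(d+1)$ we may take $\nu=\gamma_0$, that is $\theta=1$.

{\em Step 1: the density.} Fix $q\in(1/\nu,d)$, and put $a=d-q$ and $r=r(t)=(1-t/T)^2$. Let $\phi$ be a smooth probability density, supported in $\{|x|<2\}$ and positive on $\{|x|\le1\}$, and let $\phi_s=s^{-d}\phi(\cdot/s)$. Let $\bar v$ be the probability density proportional to $\exp(-\sqrt{1+|x|^2})$. For $t<T$ define the probability density
\[
v(t)=\frac12\Big(\bar v+r^a\phi_r+\int_r^1as^{a-1}\phi_s\,\di s\Big).
\]
Since $\partial_s\phi_s=-s^{-1}\dv(x\phi_s)$, we have $\partial_tv=-\dv(vV)$, where $V=\dot r\,r^{a-1}x\phi_r/(2v)$. Note that $|V|\le2|\dot r|$, which tends to zero as $t\uparrow T$. With $\rho=|x|+r$, we claim that
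\begin{equation}\label{eq:profile}
v\ge c^{-1}\rho^{-q},\qquad|\nabla v|\le c\rho^{-q-1},\qquad|x|\le3.
\end{equation}
For the lower bound, use $r^a\phi_r$ if $|x|\le r$, the integral over $[|x|,2|x|]$ if $r<|x|\le1/2$, and $\bar v$ otherwise. For the upper bound, note that only scales $s\ge\max\{r,|x|/2\}\ge\rho/3$ contribute. In particular $v(t,0)\to\infty$ as $t\uparrow T$.

{\em Step 2: the drift.} Let $\Psi(z)=-\int_z^\infty e^{i(1+y)^\theta}y^{-1}\di y$ and $f=\Psi(v)$, so that
\[
\nabla f=e^{i(1+v)^\theta}\nabla\log v.
\]
An integration by parts gives $|\Psi(z)|\le cz^{-\theta}$ for $z$ bounded away from zero. By \eqref{eq:profile}, $|f|\le c\rho^{q\theta}$ and $|\nabla f|\le c/\rho$ on $\{|x|\le3\}$.

Let $\eta=q\theta/(1+q\theta)$. Then $\eta>\alpha$, because $q\theta>1/\gamma_0$. For two points of this ball at distance $\ell\le1$, use the bound on $f$ if $\rho\le2\ell^{1-\eta}$ at one of them, and the bound on $\nabla f$ otherwise. This shows that $f(t)$ is $\eta$-H\"older on the ball, uniformly in $t$. Also $f(t,x)$ stops changing once $2r(t)\le|x|$, so $f(t)$ converges uniformly on the ball as $t\uparrow T$. For $|x|\ge2$, $\nabla f$ is bounded and independent of time. Hence $\nabla f$ extends to an element of $C_T\cC^{(-\beta)+}$.

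Let $\chi(t)$ be smooth, with $\chi=0$ on $[0,T/4]$ and $\chi=1$ on $[T/2,T]$. Set
\[
b=\Big(V+\frac{1-\chi}2\nabla\log v,\ \frac\chi2\,\mathrm{Re}\,\nabla f,\ \frac\chi2\,\mathrm{Im}\,\nabla f\Big)\in C_T\cC^{(-\beta)+}.
\]
Then $F(v)b=V+\frac12\nabla\log v$. So $v$ solves \eqref{eq:FP} on $[0,T']$ for every $T'<T$.

{\em Step 3: conclusion.} Suppose that $\hat v$ solves \eqref{eq:FP} on $[0,T]$ with initial density $v(0)$. On $[0,T/4]$, both $v$ and $\hat v$ solve the equation with $F$ replaced by the constant $(\Id,0,0)$, so they agree there by Theorem \ref{thm:FP}. By Proposition \ref{pr:L1}, which does not use Assumption \ref{as:F}, they agree on $[0,T)$. This contradicts the boundedness of $\hat v$ near $T$.
\end{proof}

\subsection{Non-uniqueness}

We first build a nonzero $w$, starting from zero, that is driven by a flux of size $|w|^\kappa$ with $\kappa<1/2$. We then produce this flux by a resonance between $b$ and an oscillation common to the two densities.

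\begin{proof}[Proof of Theorem \ref{thm:sharp}(iii)]
We may increase $\gamma$ so that $\gamma>\gamma_0$, and so that $\gamma>1$ if $\beta>1/3$. Since $\gamma_1=\frac12+\frac1\alpha-1$, we can choose $\kappa\in(0,1/2)$, $\eta\in(\alpha,1)$ and $g_1,g_2$ such that
\[
\gamma<g_1<g_2,\qquad\theta:=\kappa+1/\eta-1-g_2>0.
\]

{\em Step 1: the difference.} Take $Z$ and $J$ from Lemma \ref{lm:branch}. For a small $\epsilon>0$, fixed in Step 4, set
\[
w=\epsilon t^2Z,\qquad G=\tfrac12\nabla w-2\epsilon tJ.
\]
Then $|w|\le1$, $\nabla w$ is bounded, $G$ is continuous, and
\begin{equation}\label{eq:wG}
\partial_tw=\tfrac12\Delta w-\dv G,\qquad|G|\le c|w|^\kappa,\qquad|\nabla G|\le c|w|^{\kappa-1}\ \text{ on }\{w\ne0\}.
\end{equation}

{\em Step 2: an oscillating profile.} Let $\rho_k=2^{-k\eta}$. Choose $0\le\zeta\in C_c^\infty((2^{-\eta},2^\eta))$ such that the functions $\zeta_k(\rho)=\zeta(\rho/\rho_k)$, $k\in\mathbb Z$, sum to one on $(0,\infty)$. For $y\in\R$ and $\rho>0$ put
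\[
\Theta(y,\rho)=3+\sum_k\zeta_k(\rho)\sin(2^ky)\in[2,4],\qquad
D_j=(\Theta+1)^{g_j}-(\Theta-1)^{g_j},\quad j=1,2.
\]
For each $\rho$, the function $\Theta(\cdot,\rho)$ is periodic and not constant. We write $\langle\cdot\rangle$ for the mean in $y$.

The ratio $D_2/D_1$ is an analytic function of $\Theta>1$ that tends to infinity with $\Theta$, so it is not constant on any interval. Hence the direction of $D=(D_1,D_2)$ varies with $y$. With $D^\perp=(-D_2,D_1)$, the matrix $\langle D^\perp\otimes D^\perp\rangle$ is therefore invertible. Define
\[
\xi=\langle D^\perp\otimes D^\perp\rangle^{-1}\big\langle D/|D|^2\big\rangle,\qquad
e=\frac D{|D|^2}-(\xi\cdot D^\perp)D^\perp,\qquad
\mathcal E(y,\rho)=\int_0^ye(y',\rho)\,\di y'.
\]
These functions are smooth, and $e\cdot D=1$ and $\langle e\rangle=0$. For $\rho$ near $\supp\zeta$, both $e$ and $\mathcal E$ are $4\pi$-periodic in $y$. Moreover $\Theta$, and hence $e$, is invariant under $(y,\rho)\mapsto(y/2,2^{-\eta}\rho)$. By compactness and scaling,
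\begin{equation}\label{eq:cell}
|e|\le c,\qquad|\mathcal E|+\rho|\partial_\rho\mathcal E|\le c2^{-k},\qquad\rho\in\supp\zeta_k.
\end{equation}

{\em Step 3: two components of the drift.} For $j=1,2$ and $k\ge0$ let
\[
b_{j,k}=2\sgn(w)\,\zeta_k(|w|)\,|w|^{-g_j}e_j(x_1,|w|)\,G.
\]
This is a continuous, compactly supported function of $(t,x)$. Let $Y_{j,k}$ be the same expression with $\mathcal E_j$ in place of $e_j$. By \eqref{eq:wG}, \eqref{eq:cell} and $2^{-k}=\rho_k^{1/\eta}$,
\[
|Y_{j,k}|\le c\rho_k^{1+\theta},\qquad|\nabla Y_{j,k}|\le c2^k\rho_k^{1+\theta},\qquad|\partial_{x_1}Y_{j,k}-b_{j,k}|\le c\rho_k^\theta.
\]
Indeed, a derivative falling on $w$ or $G$ costs at most a factor $c/\rho_k\le c2^k$. Interpolation gives $\|Y_{j,k}\|_\eta\le c2^{k\eta}\rho_k^{1+\theta}=c\rho_k^\theta$, and so $\|b_{j,k}\|_{\eta-1}\le c\rho_k^\theta$. Thus $b_j:=\sum_{k\ge0}b_{j,k}$ converges in $C_T\cC^{\eta-1}\subset C_T\cC^{(-\beta)+}$.

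{\em Step 4: the densities and the nonlinearity.} Let $u=|w|\Theta(x_1,|w|)$, extended by zero where $w=0$. The function $\rho\Theta(y,\rho)$ is Lipschitz in $\rho$, and
\[
\rho|\Theta(y,\rho)-\Theta(y',\rho)|\le c\rho\min\{1,\rho^{-1/\eta}|y-y'|\}\le c|y-y'|^\eta.
\]
So $u(t)$ is bounded in $\cC^\eta$. Also $\partial_tu$ is continuous, since it is continuous on $\{w\ne0\}$ and bounded by $ct|Z|$.

Let $\mathcal Q$ be an open cube containing $\supp Z$. Take $\chi\in C_c^\infty(\mathcal Q\setminus\supp Z)$ with integral one, and set $\tilde u=u-\chi\int u\,\di x$. Then $\partial_t\tilde u$ has integral zero. Integrating in one variable at a time, we write $\partial_t\tilde u=\dv K$, where $K$ is continuous and supported in a fixed compact subset of $\mathcal Q$.

Let $\bar v$ be a smooth positive probability density, equal to a constant $a$ on $\mathcal Q$ and proportional to $e^{-|x|}$ for large $|x|$. Fix $\epsilon$ so small that $|\tilde u|+|w|\le\min\{1,a/2\}$, and set
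\[
v^\pm=\bar v+\tilde u\pm w.
\]
These are two different families of probability densities, both equal to $\bar v$ at time zero.

Let $\Phi_0$ be smooth and nondecreasing, with $\Phi_0(z)=z$ for $z\le a/4$ and $\Phi_0(z)=a/2$ for $z\ge a/2$. For $j=1,2$, let $\Phi_j(z)$ be $(z-a)_+^{g_j}$ times a smooth cutoff equal to one on $[0,2a]$. Define $F$ by
\[
\tilde F=(\Phi_0\Id,\ \Phi_1\Id,\ \Phi_2\Id).
\]
Then $F\in\cC^\gamma$, and $F(z)=(\frac a{2z}\Id,0,0)$ for large $z$, so Assumption \ref{as:F} holds. If $\gamma>1$, then $F$ and $\tilde F$ have bounded continuous derivatives. Since $\eta\gamma_0>\beta$, the functions $v^\pm$, $F(v^\pm)$ and $\Phi_j(v^\pm)$ belong to $C_T\cC^{\beta+}$.

{\em Step 5: the equation.} On $\{w\ne0\}$ we have $v^\pm=a+|w|\Theta\pm w$, and hence
\[
\Phi_j(v^+)-\Phi_j(v^-)=\sgn(w)|w|^{g_j}D_j(x_1,|w|),\qquad j=1,2.
\]
Since $e\cdot D=1$, this gives $\sum_{j=1}^2(\Phi_j(v^+)-\Phi_j(v^-))b_{j,k}=2\zeta_k(|w|)G$ pointwise. We sum over $k$, using \eqref{eq:bony} on the left and $|G|\le c|w|^\kappa$ on the right, and obtain
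\begin{equation}\label{eq:res}
\sum_{j=1}^2\big(\Phi_j(v^+)-\Phi_j(v^-)\big)b_j=2G.
\end{equation}
Finally let $b=(b_0,b_1,b_2)$, where
\[
b_0=\frac{\nabla\bar v}{2\Phi_0(\bar v)}+\frac2a\Big[\frac12\nabla\tilde u-K-\frac12\sum_{j=1}^2\big(\Phi_j(v^+)+\Phi_j(v^-)\big)b_j\Big]\in C_T\cC^{(-\beta)+}.
\]
The first term is bounded and vanishes on $\mathcal Q$, while $v^\pm=\bar v$ outside $\mathcal Q$. The bracket is compactly supported in $\mathcal Q$, where $\Phi_0(v^\pm)=a/2$. With \eqref{eq:res}, this gives
\[
\tilde F(v^\pm)b=\tfrac12\nabla(\bar v+\tilde u)-K\pm G.
\]
By \eqref{eq:wG},
\[
\tfrac12\Delta v^\pm-\dv(\tilde F(v^\pm)b)=\dv K\pm\big(\tfrac12\Delta w-\dv G\big)=\partial_tv^\pm.
\]
So $v^+$ and $v^-$ both solve \eqref{eq:FP}. Proposition \ref{pr:equiv}(ii) gives two solutions of \eqref{eq:MK}, each of which solves its martingale problem on the whole of $[0,T]$.
\end{proof}

\appendix

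\section{A branching flux}\label{app}

The field below carries mass from the set where $Z$ is positive to the set where it is negative, although it vanishes wherever $Z$ does. The two sets are trees that branch towards the same Cantor set.

\begin{lemma}\label{lm:branch}
Let $d\ge2$ and $0<\kappa<1/2$. There are a nonzero $Z\in C^1_c(\R^d)$ and a continuous vector field $J$ such that $\dv J=Z$ in the sense of distributions, $J$ and $\nabla Z$ are of class $C^1$ on $\{Z\ne0\}$, and
\begin{equation}\label{eq:branch}
|J|+|\nabla Z|\le c|Z|^\kappa\ \text{ on }\R^d,\qquad|\nabla J|+|\nabla^2Z|\le c|Z|^{\kappa-1}\ \text{ on }\{Z\ne0\}.
\end{equation}
\end{lemma}

\begin{proof}
It is enough to treat $d=2$. For $d>2$, multiply the planar $Z$ and $(J,0)$ by $(1-|x'|^2)_+^4$, where $x'=(x_3,\dots,x_d)$.

{\em Step 1: geometry.} Let $r=4^{\kappa-1}\in(1/4,1/2)$, $Q=[-1,1]^2$ and $p=(0,1)$. Let $\mathsf s_1,\dots,\mathsf s_4$ be the maps $x\mapsto rx+(\pm\frac12,\pm\frac12)$. The squares $\mathsf s_iQ$ are disjoint and lie in the interior of $Q$. With $h=\frac14-\frac r2$, let $\Gamma$ be the union of the segments
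\[
\{0\}\times[1-h,1],\qquad\{h-1\}\times[-h,1-h],\qquad[h-1,\tfrac12]\times\{y\},\qquad\{\pm\tfrac12\}\times[y-h,y],
\]
where $y\in\{-h,1-h\}$. This comb is a compact connected subset of $Q$, and
\[
p\in\Gamma,\qquad\Gamma\cap\mathsf s_iQ=\{\mathsf s_ip\},\qquad\Gamma\cap(-\Gamma)=\emptyset.
\]
It follows that $\Gamma$ is at positive distance from $-\Gamma$, from each $\mathsf s_i(-\Gamma)$, and from each $\mathsf s_i\mathsf s_jQ$.

Cover $\Gamma$ by finitely many open discs of radius $\epsilon$ centred on $\Gamma$. Their union $U$ is connected. For a word $\mathbf i=i_1\dots i_k$ write $\mathsf s_{\mathbf i}=\mathsf s_{i_1}\circ\dots\circ\mathsf s_{i_k}$. If $\epsilon$ is small, then:
\begin{itemize}
\item[(a)] $\mathsf s_{\mathbf i}U\cap\mathsf s_{\mathbf j}(-U)=\emptyset$ for all words $\mathbf i,\mathbf j$;
\item[(b)] $\mathsf s_{\mathbf i}U\cap\mathsf s_{\mathbf j}U=\emptyset$, unless the words are equal or one is the other followed by one letter.
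\end{itemize}
To see this, remove the common prefix of the two words. If they now begin with different letters, the two sets lie within $\epsilon$ of two disjoint squares. Otherwise one word is empty, and we use the positive distances above together with the symmetry $x\mapsto-x$.

{\em Step 2: one generation.} Let $\phi$ be the sum of the bumps $(\epsilon^2-|x-x_l|^2)_+^4$ over the centres $x_l$ of the discs, normalised to have integral one. Then $\{\phi>0\}=U$ and $|\nabla\phi|\le c\phi^{1/2}$. For a function $f$ and a vector field $V$ put
\[
f^{(k)}=(4r^2)^{-k}\sum_{|\mathbf i|=k}f\circ\mathsf s_{\mathbf i}^{-1},\qquad
V^{(k)}=(4r)^{-k}\sum_{|\mathbf i|=k}V\circ\mathsf s_{\mathbf i}^{-1},
\]
so that $\int f^{(k)}=\int f$ and $\dv V^{(k)}=(\dv V)^{(k)}$. Let $\chi$ be a smooth probability density supported so close to $p$ that $\chi,\chi^{(1)}\in C_c^\infty(U)$. There are $C^1$ fields $K,H$ with
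\[
\dv K=\phi-\chi,\qquad\dv H=\chi-\chi^{(1)},\qquad|K|+|H|\le c\phi.
\]
Indeed, since $U$ is connected, every function in $C_c^\infty(U)$ with integral zero is the divergence of a field in $C_c^\infty(U)$. This gives $H$. For $K$, note that $-\frac x{10|x|^2}(\epsilon^2-|x|^2)_+^5$ has divergence $(\epsilon^2-|x|^2)_+^4$ away from the origin. Cut this field off near the origin, sum its translates by the $x_l$, and normalise as for $\phi$. The divergence of the result differs from $\phi-\chi$ by an element of $C_c^\infty(U)$ with integral zero, which is corrected as before.

{\em Step 3: summation.} Let $M_k=\sum_{l=0}^kr^{2l}$, which is bounded, and set
\[
Z_k=r^{2k}\phi^{(k)},\qquad J_k=r^{2k}K^{(k)}+M_kH^{(k)}.
\]
Since $4r=4^\kappa$, property (b) gives
\[
0\le Z_k\le c4^{-k},\qquad|J_k|+|\nabla Z_k|\le cZ_k^\kappa,\qquad|\nabla J_k|+|\nabla^2Z_k|\le c4^{k(1-\kappa)}.
\]
So $Z_+=\sum_kZ_k$ converges in $C^1$, and $J_+=\sum_kJ_k$ converges uniformly. On the open set $\{Z_k>0\}$, only the terms of index $k-1$, $k$ and $k+1$ can be nonzero. Hence $(Z_+,J_+)$ satisfies \eqref{eq:branch}. By telescoping,
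\[
\dv\sum_{k\le N}J_k=\sum_{k\le N}Z_k-M_N\chi^{(N+1)}.
\]
The densities $\chi^{(N)}$ converge weakly to the self-similar probability measure $m$ that gives mass $4^{-|\mathbf i|}$ to each $\mathsf s_{\mathbf i}Q$. Thus $\dv J_+=Z_+-M_\infty m$. The measure $m$ is invariant under $x\mapsto-x$, so
\[
Z(x)=Z_+(x)-Z_+(-x),\qquad J(x)=J_+(x)+J_+(-x)
\]
satisfy $\dv J=Z$. By (a), the open set $\{Z_+>0\}$ is disjoint from its reflection. So $Z$ is not zero and \eqref{eq:branch} holds.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Artola} M. Artola. Sur une classe de probl\`emes paraboliques quasi-lin\'eaires. \emph{Boll. Un. Mat. Ital. B (6)}, 5, 1986.

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin. \emph{Fourier Analysis and Nonlinear Partial Differential Equations}. Springer, 2011.

\bibitem{BR} V. Barbu and M. R\"ockner. Solutions for nonlinear Fokker-Planck equations with measures as initial data and McKean-Vlasov equations. arXiv:2005.02311.

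\bibitem{BIRrev} L. Bondi, E. Issoglio and F. Russo. McKean-Vlasov equations with singular coefficients -- a review of recent results. arXiv:2507.23553.

\bibitem{BIRnl} L. Bondi, E. Issoglio and F. Russo. A non-local singular non-linear Fokker-Planck PDE. arXiv:2605.11801.

\bibitem{CC} J. Carrillo and M. Chipot. On some nonlinear elliptic equations involving derivatives of the nonlinearity. \emph{Proc. Roy. Soc. Edinburgh Sect. A}, 100, 1985.

\bibitem{CIP} L. M. Chaparro J\'aquez, E. Issoglio and J. Palczewski. An Euler scheme for McKean SDEs with Besov drift: convergence rate and implementation. arXiv:2603.02793.

\bibitem{CJM} P.-E. Chaudru de Raynal, J.-F. Jabir and S. Menozzi. Multidimensional stable driven McKean-Vlasov SDEs with distributional interaction kernel: a regularization by noise perspective. \emph{Stoch. Partial Differ. Equ. Anal. Comput.}, 13, 2025.

\bibitem{Davie} A. M. Davie. Differential equations driven by rough paths: an approach via discrete approximation. \emph{Appl. Math. Res. Express}, 2008.

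\bibitem{FIR} F. Flandoli, E. Issoglio and F. Russo. Multidimensional stochastic differential equations with distributional drift. \emph{Trans. Amer. Math. Soc.}, 369, 2017.

\bibitem{HRZ} Z. Hao, M. R\"ockner and X. Zhang. Euler scheme for density dependent stochastic differential equations. arXiv:2007.15426.

\bibitem{Henry} D. Henry. \emph{Geometric Theory of Semilinear Parabolic Equations}. Lecture Notes in Math. 840, Springer, 1981.

\bibitem{IPRT} E. Issoglio, S. Pagliarani, F. Russo and D. Trevisani. Degenerate McKean-Vlasov equations with drift in anisotropic negative Besov spaces. arXiv:2401.09165.

\bibitem{IR} E. Issoglio and F. Russo. McKean SDEs with singular coefficients. arXiv:2107.14453, version dated 26 June 2022.

\bibitem{IRMP} E. Issoglio and F. Russo. Stochastic differential equations with singular coefficients: the martingale problem view and the stochastic dynamics view. \emph{J. Theoret. Probab.}, 37, 2024.

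\bibitem{Kr} S. N. Kruzhkov. First order quasilinear equations in several independent variables. \emph{Math. USSR-Sb.}, 10, 1970.

\bibitem{MMP} P. Michel, S. Mischler and B. Perthame. General relative entropy inequality: an illustration on growth models. \emph{J. Math. Pures Appl.}, 84, 2005.

\bibitem{OW} F. Otto and H. Weber. Quasilinear SPDEs via rough paths. \emph{Arch. Ration. Mech. Anal.}, 232, 2019.

\bibitem{Triebel} H. Triebel. \emph{Theory of Function Spaces II}. Birkh\"auser, 1992.

\bibitem{Wang} F.-Y. Wang. Density dependent singular stochastic differential equations. arXiv:2112.13026.

\bibitem{Whitney} H. Whitney. A function not constant on a connected set of critical points. \emph{Duke Math. J.}, 1, 1935.

\bibitem{YW} T. Yamada and S. Watanabe. On the uniqueness of solutions of stochastic differential equations. \emph{J. Math. Kyoto Univ.}, 11, 1971.

\bibitem{Zv} A. K. Zvonkin. A transformation of the phase space of a diffusion process that removes the drift. \emph{Math. USSR-Sb.}, 22, 1974.

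\end{thebibliography}

\end{document}
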